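\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Symmetry rank and intermediate Ricci curvature]{The maximal symmetry
rank of manifolds with positive intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C20, 57S15}

\begin{abstract}
  We determine the maximal symmetry rank of closed $n$-manifolds with positive
  $k$-th intermediate Ricci curvature for all $n\ge 3k-3$. It equals
  $\lfloor (n+1)/2\rfloor$, just as for positive sectional curvature.
  For arbitrary $n$ and $k$ the symmetry rank is at most the larger of
  $(n+1)/2$ and $(n+3k)/4$. We also show that for $n\ge 3k+1$ a simply
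  connected manifold of maximal symmetry rank is homeomorphic to a sphere or
  homotopy equivalent to a complex projective space.
\end{abstract}

\maketitle

Berger \cite{berger} proved in 1966 that a Killing field on a closed
even-dimensional manifold of positive sectional curvature has a zero.
Sugahara \cite{sugahara} found the odd-dimensional counterpart: two commuting
Killing fields are linearly dependent somewhere. An isometric torus action in
positive curvature therefore has large isotropy groups. In 1994 Grove and
Searle \cite{grove} deduced that the symmetry rank, i.e., the rank of the
isometry group, is at most $\lfloor (n+1)/2\rfloor$ in dimension $n$. They also
showed that spheres and complex projective spaces are the only simply connected
manifolds for which equality holds.

It is natural to ask how much curvature this theorem needs. A Riemannian
manifold has positive $k$-th intermediate Ricci curvature, written $\Ric_k>0$, if
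\begin{gather*}
  \sec(v,e_1)+\dots+\sec(v,e_k)>0
\end{gather*}
for all orthonormal vectors $v,e_1,\dots,e_k$. This means positive sectional
curvature for $k=1$ and positive Ricci curvature for $k=n-1$. Mouill\'e
\cite{local} proved that the symmetry rank of a manifold with $\Ric_k>0$ is at
most $\lfloor (n+k)/2\rfloor$. His argument is local, and as a local statement
it is sharp. For closed manifolds he extended the theorems of Berger and Sugahara
and the connectedness lemma of Wilking \cite{wilking} to $\Ric_k>0$, and he
recovered the bound of Grove and Searle for $k=2$ \cite{mouille}.
The case of equality for $k=2$ was studied there and by Kennard and Mouill\'e
\cite{kennard}. For general $k$ the maximal symmetry rank has remained unknown.
All upper bounds that we are aware of agree with $(n+k)/2$ up to an additive
constant.

In their work on the Hopf conjecture P\"uttmann and Searle \cite{puttmann}
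organized an induction by the following alternative. A maximal fixed point
component of a circle either has codimension at least four, and then one unit
of rank pays for four dimensions, or it has codimension two, and then the theorem
of Grove and Searle identifies the manifold. We apply this alternative to the
symmetry rank itself. No classification is available in codimension two when
$\Ric_k>0$. We replace it by a stronger form of Berger's theorem and by a count
of the facets of the orbit space. The count is modeled on the classical fact that
a polytope which is more than half neighborly is a simplex. It turns out that
the dependence on $k$ disappears in high dimensions.

\begin{thm}
\label{thm:bound}
  Let $M^n$ be a closed connected Riemannian manifold with $\Ric_k>0$. If a torus
  $T$ of rank $r$ acts effectively and isometrically on $M$, then
  \begin{gather*}
    r\le\max\Bigl\{\frac{n+1}{2},\,\frac{n+3k}{4}\Bigr\}.
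  \end{gather*}
  In particular, $r\le\lfloor (n+1)/2\rfloor$ if $n\ge 3k-3$.
  This bound is attained by the round sphere.
\end{thm}

\begin{proof}
  We regard the condition $\Ric_k>0$ as empty in dimensions $\le k$. It then
  passes to all totally geodesic submanifolds. The elements of the Lie algebra
  $\ft$ of $T$ are identified with Killing fields, and we write
  $K(v,Y)=\langle R(Y,v)v,Y\rangle$. For the standard facts on group actions we
  refer to \cite{bredon}.

  \smallskip
  {\em Step 1. If $r\ge k+1$, then the isotropy algebras span $\ft$.}

  Otherwise there is a nonzero linear form $\lambda$ on $\ft$ that vanishes on
  every isotropy algebra $\ft_x$. The function
  \begin{gather*}
    \mu(x)=\min\{\,|v(x)| : v\in\ft,\ \lambda(v)=1\,\}
  \end{gather*}
  is then positive. It is also lower semicontinuous. Indeed, $\lambda$ defines
  an invariant $1$-form of norm $1/\mu(x)$ on the orbit of $x$. Its pullback
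  $\omega$ under the normal projection of a tubular neighborhood satisfies
  $\omega(v)\equiv\lambda(v)$ for all $v\in\ft$. Hence $\mu\ge 1/|\omega|$ near
  $x$, with equality at $x$.

  We can therefore choose a pair $(x,v)$ that minimizes $|v(x)|$ subject to
  $\lambda(v)=1$. Let $L$ be the skew-symmetric endomorphism $\nabla v$ of $T_xM$
  and put $O=\{w(x): w\in\ker\lambda\}$. The first variation shows that
  $Lv=0$ and $v\perp O$. For $Y\in T_xM$ and $w\in\ker\lambda$ we differentiate
  $\frac12|v+tw|^2$ twice along the geodesic $\exp_x(tY)$.
  Killing fields are Jacobi fields along geodesics, and $[v,w]=0$ implies
  $\langle v,\nabla_Yw\rangle=\langle w,LY\rangle$. We obtain
  \begin{gather*}
    0\le |LY|^2+4\langle w,LY\rangle+|w|^2-K(v,Y).
  \end{gather*}
  If $LY\in O$ we may take $w(x)=-LY$. Hence
  \begin{gather}
  \label{eq:berger}
    K(v,Y)\le -2|LY|^2\le 0\quad\text{whenever } LY\in O.
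  \end{gather}

  Let $E$ be the orthogonal complement of $v(x)$ in the subspace of $T_xM$ that
  is fixed by $\ft_x$, and let $s=\dim\ft_x$. The map $L$ commutes with the
  isotropy representation, so it preserves $E$. We have $O\subset E$ and
  $\dim O=r-1-s$. Thus the kernel of the map $E\to E/O$ induced by $L$ has
  dimension at least $r-1-s$. Next, choose $s$ linearly independent weights of
  $\ft_x$ on $T_xM$. Each of the corresponding weight spaces contains a complex
  line on which $L$ acts as a multiple of the complex structure. Adding an
  element of $\ft_x$ to $v$ changes neither $\lambda(v)$ nor $v(x)$ nor $L|_E$.
  By such a change we can arrange that $L$ vanishes on all $s$ lines.
  Then \eqref{eq:berger} applies to a subspace of $v^\perp$ of dimension at
  least $(r-1-s)+2s\ge k$. This contradicts $\Ric_k>0$.

  \smallskip
  The action is called {\em locally standard} if every isotropy group is a
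  torus $T^s$ whose slice representation is the sum of the standard
  representation on $\C^s$ and a trivial representation.

  \smallskip
  {\em Step 2. If $M$ is orientable and the action is not locally standard,
  then there is a closed connected invariant totally geodesic submanifold $N$
  such that the effective quotient of $T$ acting on $N$ has rank $r_N$ with}
  \begin{gather}
  \label{eq:alternative}
    r_N=r,\ \ \dim N\le n-2\qquad\text{or}\qquad
    r_N=r-1,\ \ \dim N\le n-4.
  \end{gather}

  Let $H$ be the isotropy group at a point $x$ where the condition fails, and
  let $s=\dim H$. Under the identity component of $H$ the space $T_xM$ splits
  into a trivial summand and complex lines $E_1,\dots,E_c$ with nonzero weights
  $\chi_1,\dots,\chi_c$. Since the action is effective, we can assume that
  $\chi_1,\dots,\chi_s$ is a basis of $\ft_x^*$.

  Suppose that $c>s$. After reordering the basis we can assume that $\chi_{s+1}$
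  is not in the span of $\chi_2,\dots,\chi_s$. Let $C$ be the circle in $H$ on
  which $\chi_2,\dots,\chi_s$ vanish, and let $N$ be the component of
  $\Fix(M;C)$ through $x$. The lines $E_1$ and $E_{s+1}$ are normal to $N$,
  and $E_2,\dots,E_s$ are tangent to $N$. Hence $\dim N\le n-4$, and the kernel
  of the action on $N$ is one-dimensional.

  Suppose now that $c=s$. Then all of $H$ acts by rotations on each $E_a$, and
  we get a surjective homomorphism $H\to T^s$ with finite kernel $\Gamma$.
  This kernel is nontrivial, since otherwise the slice representation would be
  standard. Let $N$ be the component through $x$ of the fixed point set of a
  subgroup of prime order in $\Gamma$. All lines $E_a$ are tangent to $N$, so
  the kernel of the action on $N$ is finite. The codimension of $N$ is
  positive, and it is even because $T$ preserves the orientation.

  \smallskip
  In Steps 3 and 4 we assume that $M$ is orientable, that the action is
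  locally standard, and that $r\ge k+1$. We use the following notation.
  The orbit space $X=M/T$ is a compact connected orientable manifold with
  corners of dimension $d=n-r$. Let $F_1,\dots,F_m$ be the codimension two
  components of the fixed point sets of circles, let $C_i$ be the circle that
  fixes $F_i$, and let $X_i=F_i/T$. The $X_i$ are the facets of $X$. The isotropy
  group at $x$ is the direct product of those $C_i$ for which $x\in F_i$.
  By Step 1 the homomorphism
  \begin{gather*}
    \phi\colon T^m=C_1\times\dots\times C_m\to T
  \end{gather*}
  is surjective. In particular $m\ge r$ and $d\ge 1$. For
  $\sigma\subset\{1,\dots,m\}$ we put $\partial_\sigma=\bigcup_{i\in\sigma}X_i$.
  Finally we set $q=n-k$, so that $q\ge d+1$.

  \smallskip
  {\em Step 3. With arbitrary coefficients we have}
  \begin{gather}
  \label{eq:vanishing}
    H_l(X,\partial_\sigma)=0\quad\text{for $\sigma\neq\emptyset$ and
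    $l+|\sigma|\le q$}.
  \end{gather}

  We first show that the pair $(M,F_i)$ is $(q-1)$-connected. This is a special
  case of the connectedness lemma \cite{wilking,mouille}, and we recall the
  argument. Let $\gamma$ be a nonconstant geodesic that starts and ends
  perpendicularly to $F_i$. The Killing field of $C_i$ restricts to a nonzero
  Jacobi field $J\perp\gamma'$ that vanishes at both ends. Write $J=fe$ with a
  smooth unit field $e$. The zeros of $f$ are simple, and $e'$ vanishes there
  because $J''$ does. The fields $Y$ that are perpendicular to $\gamma'$ and $e$
  and satisfy $Y'=-\langle Y,e'\rangle e$ form a space of dimension $n-2$.
  They have constant inner products and are tangent to $F_i$ at both ends.
  If $h$ is the solution of $h'=2\langle Y,e'\rangle/f$ with $h(0)=0$, then the
  index form satisfies
  \begin{gather*}
    I(Y+hJ,Y+hJ)=-\int\bigl(K(\gamma',Y)+3\langle Y,e'\rangle^2\bigr).
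  \end{gather*}
  As a quadratic form in $Y$, this has negative trace on every $k$-dimensional
  subspace. Hence the index of $\gamma$ is at least $(n-2)-(k-1)=q-1$.
  Morse theory on the space of paths from $F_i$ to $F_i$ gives the claim.

  We transfer this information to the moment-angle manifold of $X$
  (see \cite{davis,buchstaber}; in the context of curvature see
  \cite{wiemeler,escher}). Introducing polar coordinates around all $F_i$ we
  obtain a principal $T$-bundle $\tilde M\to X$. One recovers $M$ from $\tilde M$
  by collapsing the orbits of $C_i$ over $X_i$ for each $i$.
  Let $\cZ$ be obtained from $X\times T^m$ by collapsing the orbits of the $i$-th
  factor over $X_i$. This is a closed connected orientable manifold of dimension
  $d+m$. Let $P$ be obtained from $\tilde M\times T^m$ by collapsing over $X_i$
  the orbits of the circle $\{(\phi(z),z^{-1}):z\in C_i\}\subset T\times T^m$.
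  Both $T$ and $T^m$ act freely on $P$, with $P/T=\cZ$ and $P/T^m=M$.
  Denote by $\cZ_i$ and $P_i$ the preimages of $X_i$. Then
  \begin{gather*}
    \pi_l(\cZ,\cZ_i)\cong\pi_l(P,P_i)\cong\pi_l(M,F_i),
  \end{gather*}
  and so $H_l(\cZ,\cZ_i)=0$ for $l\le q-1$.

  Triangulate $X$ such that the facets are subcomplexes. Give each $C_i$ the
  cell structure with two cells, so that the cells $e_\sigma$ of $T^m$ are
  indexed by the subsets $\sigma$ and are all cycles. The cells of $\cZ$ are the
  products $\Delta\times e_\sigma$ where the simplex $\Delta$ does not lie in
  $\partial_\sigma$. The cellular chain complex splits according to $\sigma$,
  which gives Hochster's formula (compare \cite{yu}):
  \begin{gather}
  \label{eq:hochster}
    H_l(\cZ)=\bigoplus_\sigma H_{l-|\sigma|}(X,\partial_\sigma),\qquad
    H_l(\cZ,\cZ_i)=\bigoplus_\sigma H_{l-|\sigma|}(X,\partial_{\sigma\cup\{i\}}).
  \end{gather}
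  For $i\in\sigma$ the group $H_l(X,\partial_\sigma)$ is thus the summand with
  index $\sigma\setminus\{i\}$ in $H_{l+|\sigma|-1}(\cZ,\cZ_i)$. This proves
  \eqref{eq:vanishing}.

  \smallskip
  {\em Step 4. We have $r\le m\le d+1$, and therefore $2r\le n+1$.}

  Let $s\le d$ be the largest number of facets with a common point. We show that
  $j=m-s$ is at most one. Assume that $j\ge 2$. The isotropy groups of $T^m$
  on $\cZ$ are coordinate subtori of dimension $\le s$. A generic subtorus
  $T'\subset T^m$ of rank $j$ therefore acts with finite isotropy groups.
  The quotient $Q=\cZ/T'$ is a closed orientable orbifold of dimension
  $d+s\le 2d$. Its rational cohomology is the limit of the Serre spectral sequence
  with $E_2=S\otimes H^*(\cZ;\Q)$, where $S=H^*(BT';\Q)$ is a polynomial ring on
  $j$ generators of degree two.

  By \eqref{eq:vanishing} and \eqref{eq:hochster} the projection $\cZ\to X$
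  induces isomorphisms in cohomology in degrees $\le q$. Since it factors
  through $Q$, all differentials vanish on $S\otimes H^{\le q}(\cZ;\Q)$.
  In particular no nonzero element of total degree $\le q+1$ is a boundary.
  For $l\le q-1$ this yields
  \begin{gather*}
    b_l(Q)=\sum_{i\ge0}\dim S^{2i}\cdot b_{l-2i}(\cZ),\qquad
    b_{l+2}(Q)\ge\sum_{i\ge0}\dim S^{2i+2}\cdot b_{l-2i}(\cZ).
  \end{gather*}
  Now $\dim S^{2i}$ increases strictly with $i$ because $j\ge2$, and
  $b_0(\cZ)=1$. Hence $b_{l+2}(Q)\ge b_l(Q)$ for all integers $l\le q-1$, and the
  inequality is strict if $l$ is even and nonnegative.

  Let $l\ge 0$ be the even one of the numbers $q-2$ and $q-1$, and let
  $l'=\dim Q-l-2$. From $q\ge d+1$ we get $l'\le 2d-q\le q-2$. Poincar\'e duality
  now gives the contradiction
  \begin{gather*}
    b_l(Q)<b_{l+2}(Q)=b_{l'}(Q)\le b_{l'+2}(Q)=b_l(Q).
  \end{gather*}

  \smallskip
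  {\em Step 5. If $2r\ge n+2$, then $4r\le n+3k$.}

  We argue by induction on $n$. Since $r\le n$, the claim is clear for $r\le k$.
  This includes all dimensions $n\le k$. Let $r\ge k+1$. A torus of rank $r$ also
  acts effectively on the orientation cover, so we can assume that $M$ is
  orientable. By Step 4 the action is not locally standard. Let $N$ be as in
  Step 2. In both cases of \eqref{eq:alternative} we have
  \begin{gather}
  \label{eq:descent}
    2r_N-\dim N\ge 2r-n+2\qquad\text{and}\qquad 4r_N-\dim N\ge 4r-n.
  \end{gather}
  By the first inequality the induction hypothesis applies to $N$. By the second
  we conclude that $4r-n\le 3k$.

  This proves the general bound. Finally, $2r\ge n+2$ and $4r\le n+3k$ together
  force $n\le 3k-4$.
\end{proof}

Some restriction on the dimension is necessary. For even $k\ge4$ the Riemannian
product $S^{k-1}\times S^{k-1}$ of round spheres has $\Ric_k>0$, dimension
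$n=2k-2$, and symmetry rank $k=n/2+1$. For locally standard actions on orientable
manifolds Step 4 gives the stronger bound $r\le\max\{(n+1)/2,\,k\}$, and these
products show that it is sharp.

The vanishing statement \eqref{eq:vanishing} holds with arbitrary coefficients.
This allows us to treat the case of equality as well.

\begin{thm}
\label{thm:rigidity}
  Let $M^n$ be a closed simply connected Riemannian manifold with $\Ric_k>0$ and
  $n\ge 3k+1$. If a torus of rank $\lfloor (n+1)/2\rfloor$ acts effectively and
  isometrically on $M$, then $M$ is homeomorphic to $S^n$ or homotopy equivalent
  to $\C P^{n/2}$. In particular, $\chi(M)>0$ if $n$ is even.
\end{thm}

\begin{proof}
  The rank $r$ satisfies $2r\ge n\ge 3k+1$, so $r\ge k+1$. Suppose that the
  action is not locally standard, and let $N$ be as in Step 2.
  By \eqref{eq:descent} we have $2r_N\ge\dim N+2$. Step 5 applied to $N$ gives
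  \begin{gather*}
    n\le 4r-n\le 4r_N-\dim N\le 3k,
  \end{gather*}
  which we have excluded. Thus the action is locally standard, and we can use
  the notation and the results of Steps 3 and 4. Here $d=\lfloor n/2\rfloor$,
  and so $d\le r\le m\le d+1\le q$.

  Let $\sigma$ be a nonempty proper subset of $\{1,\dots,m\}$ with complement
  $\sigma^c$. We claim that the pair $(X,\partial_\sigma)$ is acyclic.
  Suppose that $H_l(X,\partial_\sigma)\ne0$ with coefficients in some field.
  Then $H_{d-l}(X,\partial_{\sigma^c})\neq 0$ by Lefschetz duality, and
  \eqref{eq:vanishing} implies
  \begin{gather*}
    l+|\sigma|\ge q+1\qquad\text{and}\qquad (d-l)+(m-|\sigma|)\ge q+1.
  \end{gather*}
  Adding these inequalities we get $d+m\ge 2q+2$, which is false. Hence the pair
  is acyclic over every field, and therefore over $\Z$.

  Next we show that $X$ itself is acyclic. Put $X_\tau=\bigcap_{i\in\tau}X_i$.
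  We claim that $(X,X_\tau\cup\partial_\rho)$ is acyclic for all subsets
  $\tau\ne\emptyset$ and $\rho$ of $\{1,\dots,m-1\}$. We have just proved this
  for $|\tau|=1$. If $\tau=\tau'\cup\{i\}$, then the two sets
  $X_{\tau'}\cup\partial_\rho$ and $\partial_{\rho\cup\{i\}}$ have intersection
  $X_\tau\cup\partial_\rho$ and union $X_{\tau'}\cup\partial_{\rho\cup\{i\}}$.
  So the claim follows by induction on $|\tau|$ from the Mayer-Vietoris sequence.
  Since $m\ge r\ge 2$, we conclude that $X$ has the homology of
  $X_1\cap\dots\cap X_{m-1}$, which is a manifold of dimension $d-m+1\le 1$.
  On the other hand $X$ is simply connected, being the quotient of $M$ by a
  compact connected group. Hence $X$ is acyclic.

  In \eqref{eq:hochster} only the empty set and the full set now contribute to
  $H_*(\cZ;\Z)$. Thus $\cZ$ is an integral homology sphere. Moreover, the bundle
  $\tilde M\to X$ is trivial because $H^2(X;\Z)=0$. The map
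  $\mathrm{id}\times\phi\colon X\times T^m\to X\times T$ therefore identifies
  $M$ with $\cZ/\ker\phi$. The group $\ker\phi$ acts freely on $\cZ$, since $\phi$ is
  injective on each isotropy group of $\cZ$. It has dimension $m-r\le1$, and it is
  connected because $M$ is simply connected.

  If $\ker\phi$ is trivial, then $M$ is a simply connected homology sphere of
  dimension at least four. It is homeomorphic to $S^n$ by the theorems of Smale
  \cite{smale} and Freedman \cite{freedman}. If $\ker\phi$ is a circle, then
  $r=d$ and $n=2d$, and the Gysin sequence gives
  $H^*(M;\Z)=\Z[x]/(x^{d+1})$ with $x$ of degree two. The map $M\to\C P^\infty$
  that represents $x$ can be deformed into $\C P^d$. By Whitehead's theorem the
  resulting map is a homotopy equivalence.
\end{proof}

For $k=1$ and $k=2$ the conclusion of Theorem\,\ref{thm:rigidity} is known in
sharper form \cite{grove,mouille,kennard}. The hypothesis $n\ge 3k+1$ cannot be
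weakened to $n\ge 3k$, because $S^3\times S^3$ carries a metric with $\Ric_2>0$
and symmetry rank three (see \cite{mouille,kennard}). We do not know whether the
bound $\lfloor (n+1)/2\rfloor$ of Theorem\,\ref{thm:bound} continues to hold in
the range $2k-1\le n\le 3k-4$ for actions that are not locally standard.

\end{document}
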